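\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\centerline{\bf The Thermal Casimir Force between Spheres and Membranes in Superfluid Helium:}
\centerline{\bf Bounds at Every Separation and the Exact Contact Limit}
\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
Thermal phonons in superfluid helium attract a sphere to a membrane with a force that does not depend on the speed of sound. This is the classical Casimir force of a Neumann field, for which no closed solution is known. We prove that, for spheres of any two radii at any gap $d$, the force equals an elementary series to within a window no wider than $k_BT/4d$. We then find the exact position of the force in this window at contact. This gives the whole $1/d$ correction to the proximity force, which does not depend on the ratio of the radii, and the free energy through its constant term. The results also apply to perfect conductors at high temperature and to dielectric spheres in an electrolyte.

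\medskip
\noindent
{\bf 1. Introduction}

Lamoreaux $[1]$ proposed using a silicon nitride membrane and a spherical probe to detect the thermal Casimir force of phonons in superfluid helium. Since the wave velocity drops out of the thermal term, he estimated the force as half of its electromagnetic counterpart, in the proximity force approximation (PFA). The parallel plate force due to the superfluid phase had been derived by Li and Kardar $[2]$. For a sphere of radius $R$ at a gap $d$ it gives $F_{\rm PFA}=\zeta(3)k_BTR/8d^2$, which is one quarter of the estimate in $[1]$. A precision measurement needs to know how far the true force is from this value.

We take the phase fluctuations to be harmonic and the walls to be impenetrable, so the phase obeys Neumann conditions. The nonzero Matsubara frequencies are screened over a gap $\hbar c_{ph}/4\pi k_BT$, which is 5 nm at 30 mK for a sound velocity $c_{ph}=237$ m/s. Our subject is the remaining zero frequency term. We write its free energy as $-k_BT\Phi$ and the attractive force as $F=-k_BT\,\partial\Phi/\partial d$.

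For Dirichlet spheres $\Phi$ is known exactly $[3]$. For Neumann conditions it is not, and the derivative expansion that normally corrects the PFA becomes nonlocal $[4]$. Fosco and Mazzitelli have recently examined the role of the zero mode in this failure $[5]$; we use no derivative expansion and have not compared coefficients with that work. The closest earlier result is due to Bimonte $[6]$. For a sphere and a plane he solved the axisymmetric sector and obtained $\Phi\simeq\zeta(3)/8x-(\ln^2x)/16$, with $x=d/R$, from an approximate formula that he tested numerically. Two spheres have been treated numerically $[7,8]$, and Ref.~$[8]$ gives the single round trip in closed form with a fit for the rest. We know of no earlier proved error bound for the force.

Let the radii be $R_1$ and $R_2$, with $R_2=\infty$ for a membrane, and put
\begin{equation}
R={R_1R_2\over R_1+R_2},\qquad x={d\over R},\qquad
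\cosh\mu=1+x+{d^2\over 2R_1R_2},\qquad a={R_1R_2\sinh\mu\over R_1+R_2+d}.
\end{equation}
Then $\partial\mu/\partial d=1/a$, and $\mu^2\simeq2x$ near contact. Our first result is that, {\it for all radii and all gaps,}
\begin{equation}
F={k_BT\over 2a}\left[\ \sum_{k=3,5,7,\ldots}{k^2-2\over e^{k\mu}-1}\ -\ {\vartheta\over e^{\mu}-1}\right],
\qquad 0\le\vartheta\le1. \label{main}
\end{equation}
The term containing $\vartheta$ never exceeds $k_BT/4d$. Corresponding bounds hold for $\Phi$ and for every derivative of $F$.

Our second result is that, {\it as $d\to0$ at fixed radii,} $\vartheta=\vartheta_0+O(x^\alpha)$ for every $\alpha<1/4$, where
\begin{equation}
\vartheta_0=2\sum_{m=1}^\infty\left(\sqrt{m^2+1}-m-{1\over 2m+1}\right)\approx0.3957. \label{theta}
\end{equation}
Consequently, with $\gamma$ Euler's constant,
\begin{equation}
F={\zeta(3)k_BTR\over 8d^2}-{k_BT\over 8d}\left[\ln{R\over d}+C_0+O(x^\alpha)\right],\qquad
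C_0=2\gamma+\ln2-{13\over6}+2\vartheta_0\approx0.4723. \label{force}
\end{equation}
With $L=\ln(1/\mu)$, the free energy is given by
\begin{equation}
\Phi={\zeta(3)\over4\mu^2}-{L^2\over4}-{C_0+\ln2\over4}\,L+b+O(\mu^{1/2}L). \label{energy}
\end{equation}
The constant $b$, given in Eq.~(\ref{b}), is the first term that can depend on $R_1/R_2$. In particular the remainder written as $o(\ln x)$ in $[6]$ is $(C_0/8)\ln x+O(1)$.

As an illustration, take $R=1$ cm and $d=26\ \mu$m, as in $[1]$. The window in Eq.~(\ref{main}) is then less than $0.44\%$ of $F_{\rm PFA}$, while the correction in Eq.~(\ref{force}) is $-1.4\%$.

\medskip
\noindent
{\bf 2. Forces between Curved Bodies in the Superfluid}

\noindent
The derivation occupies Parts A to C. Part A proves Eq.~(\ref{main}) by comparing scattering paths one at a time. Part B maps each azimuthal sector onto a problem on a line, and Part C takes the contact limit. Applications follow in Parts D and E.

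\medskip
{\bf A. Multiple Scattering Studies}

\noindent
We start from the scattering formula $[9,6]$,
$$\Phi=\sum_{m=-\infty}^\infty\Phi_m,\qquad \Phi_m=\Phi_{-m}=-{1\over2}\ln\det(1-M_m).$$
In the basis of multipoles $n,n'\ge m\ge0$, define
\begin{equation}
{\cal T}_{nn'}={(n+n')!\ (R_1/{\cal D})^{n+1/2}(R_2/{\cal D})^{n'+1/2}\over\sqrt{(n+m)!\,(n-m)!\,(n'+m)!\,(n'-m)!}},
\qquad \rho_{nn'}={n\over n+1}\,\delta_{nn'}.
\end{equation}
For two spheres $M_m=\rho{\cal T}\rho{\cal T}^{t}$, with ${\cal D}=R_1+R_2+d$. For a sphere and a plane $M_m=\rho{\cal T}$, with both radii in $\cal T$ equal to $R$ and ${\cal D}=2(R+d)$. Setting $\rho=1$ gives the Dirichlet problem, whose solution is $[3]$
\begin{equation}
\Phi^D_m={1\over2}\sum_{l\ge m}E_{2l+1},\qquad E_k=-\ln(1-e^{-k\mu}). \label{dir}
\end{equation}
We also write $\varepsilon_k=E_k/k$ and $\Delta_m=2(\Phi^D_m-\Phi_m)$.

Expand the logarithm in traces of powers of $M_m$. This gives $\Phi^D_m=\sum_\omega P_m(\omega)$, a convergent sum over closed sequences $\omega=(n_1,\ldots,n_j)$ of nonnegative integers, with
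\begin{equation}
P_m(\omega)=A(\omega)\prod_i{{\cal D}^{-2n_i-1}\over(n_i+m)!\,(n_i-m)!}.
\end{equation}
Here $A(\omega)>0$ depends on neither $m$ nor $d$, and $P_m=0$ if some $n_i<m$. Define
\begin{equation}
X_m(\omega)=\prod_i{n_i-m\over n_i+m+1}.
\end{equation}
Then
\begin{equation}
P_{m+1}=P_mX_m,\qquad \Phi_m=\sum_\omega P_mX_0 .
\end{equation}
For $m=0$ this says $\Phi_0=\Phi^D_1$, or $\Delta_0=E_1$, which for the plane is the result of $[6]$.

For $m\ge1$ we bound the Neumann factor $X_0$ by the factors that lead to the neighboring Dirichlet sectors. If all $n_i\ge m$, then
\begin{equation}
{1-X_m\over2m+1}\ \le\ 1-X_0\ \le\ {1/X_{m-1}-1\over2(2m-1)}+{1-X_m\over2(2m+1)}. \label{key}
\end{equation}

To prove the left inequality, let $q=1/(2m+1)$ and let $y_i\in[0,1]$ be the factors of $X_m$. We have
$${n_i\over n_i+1}\le1-{1\over n_i+m+1}=1-q+qy_i .$$
Also $(1-q+qy)(1-q+qy')\le1-q+qyy'$ for $y,y'\in[0,1]$, because the two sides differ by $q(1-q)(1-y)(1-y')$. By induction $X_0\le1-q+qX_m$.

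To prove the right inequality, use the convexity of ${\rm artanh}$:
$$\ln{n+m+1\over n-m}=2\,{\rm artanh}{2m+1\over2n+1}\ge(2m+1)\ln{n+1\over n}.$$
Writing $X_0=e^{-y}$, we get $X_m\le e^{-(2m+1)y}$ and likewise $1/X_{m-1}\ge e^{(2m-1)y}$. The right side of Eq.~(\ref{key}) is therefore at least
$$\int_0^ye^{-z}\cosh(2mz)\,dz\ \ge\ 1-e^{-y}.$$

Now multiply Eq.~(\ref{key}) by $P_m$:
$${P_m-P_{m+1}\over2m+1}\le P_m(1-X_0)\le{P_{m-1}-P_m\over2(2m-1)}+{P_m-P_{m+1}\over2(2m+1)}.$$
This also holds when $P_m=0$. Write $f\preceq g$ when $g-f$ is a power series in $1/{\cal D}$ with nonnegative coefficients. This relation implies $(-\partial_d)^jf\le(-\partial_d)^jg$ for all $j\ge0$. Summing over $\omega$ and using Eq.~(\ref{dir}),
\begin{equation}
\varepsilon_{2m+1}\ \preceq\ \Delta_m\ \preceq\ {1\over2}(\varepsilon_{2m-1}+\varepsilon_{2m+1}). \label{sector}
\end{equation}
The gaps between these bounds telescope when summed over $m$. Since $\Phi=\Phi^D-E_1/2-\sum_{m\ge1}\Delta_m$, we obtain
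\begin{equation}
\Phi=\Phi_+-\Psi,\qquad
\Phi_+={1\over2}\sum_{k=3,5,\ldots}\left(k-{2\over k}\right)E_k,\qquad
0\preceq\Psi=\sum_{m\ge1}(\Delta_m-\varepsilon_{2m+1})\preceq{E_1\over2}. \label{split}
\end{equation}
One derivative gives Eq.~(\ref{main}), with $\vartheta=2\,\partial_d\Psi/\partial_dE_1$.

For the width of the window, define $\mu_i$ by $\sinh\mu_i=a/R_i$, so that $\mu_1+\mu_2=\mu$. Then $d=a[\tanh(\mu_1/2)+\tanh(\mu_2/2)]\le a\mu/2$, and hence $2a(e^\mu-1)\ge4d$.

\medskip
{\bf B. Reduction to a Problem on a Line}

\noindent
Fix $m\ge1$ and use bispherical coordinates $(\xi,\eta,\varphi)$, as in $[3,6,7]$. The surfaces are $\xi=\mu_1$ and $\xi=-\mu_2$. Let $\lambda_l=l+1/2$ for $l\ge m$. Near the first surface a harmonic function has the form
$$\sqrt{\cosh\xi-\cos\eta}\ \sum_l{Y_{lm}(\eta,\varphi)\over\sqrt{2l+1}}
\left[c^{\rm in}_le^{-\lambda_l(\xi-\mu_1)}+c^{\rm out}_le^{\lambda_l(\xi-\mu_1)}\right].$$
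Set the $\xi$ derivative to zero at $\xi=\mu_1$ and use the recurrence for $\cos\eta\,Y_{lm}$. The result is $c^{\rm out}=r_1c^{\rm in}$, where for either surface
\begin{equation}
r_i=1-2\sinh\mu_i\,(H+B_i)^{-1},\qquad B_i(\lambda)=2\lambda(\cosh\mu_i-1)+\sinh\mu_i .
\end{equation}
Here $B_i$ acts by multiplication by $B_i(\lambda_l)$, and
\begin{equation}
(Hc)_l=(2l+1)c_l-\sqrt{l^2-m^2}\,c_{l-1}-\sqrt{(l+1)^2-m^2}\,c_{l+1}.
\end{equation}
Propagation between the surfaces multiplies $c_l$ by $e^{-\lambda_l\mu}$; call this operator $U$.

We now combine the two surfaces into two-component vectors. Let $r={\rm diag}(r_1,r_2)$ and $B={\rm diag}(B_1,B_2)$, and let $\tau$ exchange the components. Then
$$\det(1-r_1Ur_2U)=\det(1-r\tau U)=\det(1-\tau U)\,\det\!\left[1+(1-r)\tau U(1-\tau U)^{-1}\right].$$
The first factor on the right is the Dirichlet determinant. In the second, $2\tau U(1-\tau U)^{-1}=W(\lambda_l\mu)$ with
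$$W(p)=\begin{pmatrix}\coth p-1&1/\sinh p\\ 1/\sinh p&\coth p-1\end{pmatrix}\ \ge\ -1 .$$
Put $s_i=R/R_i$, $S={\rm diag}(s_1,s_2)$ and $\sigma=a/R$, so that $s_1+s_2=1$ and $\sinh\mu_i=\sigma s_i$. For a membrane $s_2=0$ and $r_2=1$, and the second component is simply dropped. With $w(\lambda)=\sigma S^{1/2}W(\lambda\mu)S^{1/2}$,
\begin{equation}
\Delta_m=\ln\det[1+(H+B)^{-1}w]=\int_0^1d\beta\sum_{l\ge m}{\rm tr}\,[\,g_l\,w(\lambda_l)]. \label{delta}
\end{equation}
Here $g_l$ is the $l$th diagonal $2\times2$ block of $(H+V)^{-1}$, and $V=B+\beta w$ is a nonnegative matrix for each $\lambda$.

The operator $H$ describes a line with point scatterers. (The correspondence between such lines and tridiagonal matrices is classical $[10]$.) Place the points at
\begin{equation}
t_l={1\over2m}\sum_{j=l-m+1}^{l+m}\ln j .
\end{equation}
The spacing $\delta=t_{l+1}-t_l$ satisfies $e^{2m\delta}=(l+1+m)/(l+1-m)$. Therefore $m\coth m\delta=l+1$ and $m/\sinh m\delta=\sqrt{(l+1)^2-m^2}$. Given the values $u(t_l)=c_l$, the minimum of $\int(|u'|^2+m^2|u|^2)dt$ over this interval is
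$$(l+1)(|c_l|^2+|c_{l+1}|^2)-2\sqrt{(l+1)^2-m^2}\ c_l\cdot c_{l+1}.$$
The half line $t<t_m$ contributes $m|c_m|^2$, and the total is $c\cdot Hc$. Hence $g_l=g(t_l,t_l)$, where $g$ is the Green function of
\begin{equation}
-{d^2\over dt^2}+m^2+\sum_{l\ge m}V(\lambda_l)\,\delta(t-t_l). \label{line}
\end{equation}

From here on, $\mu$ is small, and $\lesssim$ and $O(\cdot)$ have constants independent of $m$, $l$, $\beta$ and $\mu$. We have $e^{t_l}\le\lambda_l$ and
\begin{equation}
|t_l-\ln\lambda|\lesssim m/\lambda\qquad(l\le\lambda\le l+1). \label{nodes}
\end{equation}
For $l\ge2m$ this follows from $|j-\lambda|\le m$ and $j\ge l/2$. For $l<2m$, both $e^{t_l}$ and $\lambda$ lie between $m/2$ and $3m$.

We need four properties of the Green function. They hold for any nonnegative matrix potential, smooth or made of point masses. The line may also be ended by a wall at $t_*>t_0$, on which the function vanishes. Let $u(t)=g(t,t_0)v$ with $|v|=1$.

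\smallskip\noindent
(a) $|u(t)|\le e^{-m|t-t_0|}/2m$. Indeed, positivity of the potential gives $|u|''\ge m^2|u|-\delta(t-t_0)$, and the maximum principle applies.

\smallskip\noindent
(b) Inserting the wall changes $g(t_0,t_0)$ by at most $e^{-2m(t_*-t_0)}/2m$. The change in $u$ solves the homogeneous equation, and its value at $t_*$ is bounded by (a), so the same principle applies.

\smallskip\noindent
(c) $\int_{|t-t_0|>z}(|u'|^2+m^2|u|^2)dt\lesssim e^{-2mz}/m$. For $z\le1/m$, the whole integral is at most $v\cdot u(t_0)\le1/2m$. For larger $z$, multiply the equation by $\chi^2u$, where $\chi$ rises linearly from 0 to 1 on $z-1/m\le|t-t_0|\le z$. Integrating by parts bounds the integral by a constant times $\int\chi'^2|u|^2dt$, and (a) finishes the estimate.

\smallskip\noindent
(d) For two potentials ${\cal V}_1,{\cal V}_2$ with the same wall, the resolvent identity reads
$$v\cdot[g_2(t_0,t_0)-g_1(t_0,t_0)]v=\int u_1\cdot({\cal V}_1-{\cal V}_2)u_2\,dt .$$

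\medskip
{\bf C. The Contact Limit}

\noindent
Let $p=\lambda\mu$ and ${\bf e}=(\sqrt{s_1},\sqrt{s_2})$, and let $\Pi={\bf e}{\bf e}^t$ be the projector on this unit vector. Define
\begin{equation}
\Omega(p)=p\,S^{1/2}W(p)S^{1/2},\qquad {\cal U}(p)=p^2S^2+pS+\beta\,\Omega(p)\ \ge0 .
\end{equation}
Then $\Omega(p)=\Pi+O(p)$, $|\Omega|+|p\Omega'|\lesssim e^{-p/2}$ and $|{\cal U}|+|p\,{\cal U}'|\lesssim1+p^2$. Since $\sigma=\mu[1+O(\mu^2)]$ and $\mu_i=s_i\mu[1+O(\mu^2)]$,
\begin{equation}
\lambda w(\lambda)=[1+O(\mu^2)]\,\Omega(p),\qquad \lambda V(\lambda)={\cal U}(p)+O\big(\mu^2(1+p^2)\big). \label{scale}
\end{equation}

We compare $g_l$ with three diagonal Green functions, none of which depends on $\mu$:
\begin{itemize}
\item $g^{<}_l$ belongs to Eq.~(\ref{line}) with $V(\lambda_l)$ replaced by $\beta\Pi/\lambda_l$.
\item $g^{>}(p)$ belongs to the smooth potential ${\cal U}(e^t)$ and is evaluated at $t=\ln p$. By translation it is also the value at $t=\ln\lambda$ for the potential ${\cal U}(\mu e^t)$.
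\item $g^0$ belongs to the constant potential $\beta\Pi$, so that $\kappa\equiv{\bf e}\cdot g^0{\bf e}=1/(2\sqrt{m^2+\beta})$.
\end{itemize}
The estimates we need are
\begin{align}
|g_l-g^<_l|&\lesssim{\lambda_l\mu\over m}\quad(\lambda_l\mu\le1), &
|g^>(p)-g^0|&\lesssim{p\over m}\quad(p\le1), \label{inner}\\
|g_l-g^>(\lambda\mu)|&\lesssim{1+p^2\over m\lambda}\quad(l\le\lambda\le l+1), &
|g^<_l-g^0|&\lesssim{1\over m\lambda_l}. \label{outer}
\end{align}

To prove Eq.~(\ref{inner}), put a wall at $e^{t_*}=1/\mu$. By (b) this costs $O((\lambda_l\mu)^2/m)$. To the left of the wall, Eq.~(\ref{scale}) shows that the point masses of the two problems differ by $O(\mu)$. By (a), (d) and Eq.~(\ref{nodes}), their effect is at most of order
$${\mu\over m^2}\sum_{l'}e^{-2|t_{l'}-t_l|}\lesssim{\mu\lambda_l\over m^2}.$$
The second estimate follows in the same way from ${\cal U}(p)-\beta\Pi=O(p)$, with an integral in place of the sum.

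To prove Eq.~(\ref{outer}), we first compare Eq.~(\ref{line}) with the potential ${\cal U}(\mu e^t)$ at the same point $t_0=t_l$. If $\lambda\mu^2\ge1/2$ the bound follows from (a), since then $p^2/\lambda\ge1/2$. Otherwise put a wall at $e^{t_*}=\mu^{-2}$, which costs $O(p^2/m\lambda)$. Let $Y(t)=u_2(t)u_1(t)^t$, extended by zero beyond the wall. By (d), the difference to be bounded is the trace of
$$\sum_{l'\ge m}\int_{l'}^{l'+1}\left[V(\lambda_{l'})Y(t_{l'})-{{\cal U}(z\mu)\over z}Y(\ln z)\right]dz
-\int_0^m{{\cal U}(z\mu)\over z}Y(\ln z)\,dz .$$
There are three errors:
\begin{itemize}
\item Replacing $Y(t_{l'})$ by $Y(\ln z)$ costs the integral of $|Y'|$ between the two points, multiplied by $|V(\lambda_{l'})|\lesssim(1+z^2\mu^2)/z$. By Eq.~(\ref{nodes}), a given $t$ lies between these points only for a set of $z$ of length $O(m)$, all comparable to $e^t$.
\item For $z\le\mu^{-2}$, Eq.~(\ref{scale}) gives $|V(\lambda_{l'})-{\cal U}(z\mu)/z|\lesssim(1+z^2\mu^2)/z^2$.
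\item In the last integral $1\le m/z$.
\end{itemize}
Together they are at most of order
\begin{equation}
\int me^{-t}(1+\mu^2e^{2t})(|Y|+|Y'|)\,dt\ \lesssim\ {m(1+p^2)\over\lambda}\int e^{|t-t_0|}(|Y|+|Y'|)\,dt .
\end{equation}
By (c) and the Cauchy--Schwarz inequality, the integral of $|Y|+|Y'|$ over $|t-t_0|>z$ is $O(e^{-2mz}/m^2)$. Since $2m\ge2$, the last integral is $O(1/m^2)$, as required. The same argument with $\mu=0$ and no wall gives the second estimate in Eq.~(\ref{outer}).

It remains to move the point of evaluation from $t_l$ to $\ln\lambda$. By Eq.~(\ref{nodes}) it is enough that $|p\,dg^>/dp|\lesssim(1+p^2)/m^2$. For $m\ge2$, apply (d) to an infinitesimal translation of the potential; by (a) the derivative is at most of order
$$m^{-2}\int e^{-4|t|}(1+p^2e^{2t})\,dt .$$
For $m=1$, we have $|u|\le1/2$ and $|u''|\lesssim1+p^2$ on the unit intervals on either side of $t_0$. These bound the one-sided derivatives of $u$, and hence the derivative of the diagonal. This completes the proof of Eqs.~(\ref{inner}) and (\ref{outer}).

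Now let $m\le\mu^{-1/2}$, and split the sum in Eq.~(\ref{delta}) at $\Lambda=\lceil\mu^{-1/2}\rceil$. For $l<\Lambda$, replace $g_l$ by $g^<_l$ and $w$ by $\Pi/\lambda_l$; each term changes by $O(\mu/m)$. For $l\ge\Lambda$, use Eqs.~(\ref{scale}) and (\ref{outer}) to replace the sum by an integral, with error $O(1/m\Lambda)$. Thus
$$\sum_l{\rm tr}[g_lw(\lambda_l)]=\sum_{m\le l<\Lambda}{{\bf e}\cdot g^<_l{\bf e}\over\lambda_l}
+\int_{\mu\Lambda}^\infty{\rm tr}[g^>\Omega]\,{dp\over p}+O(\mu^{1/2}/m).$$
By the second estimates in Eqs.~(\ref{inner}) and (\ref{outer}), the quantity
\begin{equation}
K_m(\beta)=\sum_{l\ge m}{{\bf e}\cdot g^<_l{\bf e}-\kappa\over\lambda_l}
+\int_0^\infty\left({\rm tr}[g^>\Omega]-\kappa\,{\bf 1}_{p<1}\right){dp\over p}
\end{equation}
converges, and its parts with $l\ge\Lambda$ and $p<\mu\Lambda$ are $O(\mu^{1/2}/m)$. The subtracted terms add up to $\kappa[L-\psi(m+1/2)+O(1/\Lambda)]$, where $\psi$ is the digamma function. Moreover
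$$\int_0^1\kappa\,d\beta=\sqrt{m^2+1}-m,\qquad \varepsilon_{2m+1}={L-\ln(2m+1)\over2m+1}+O(\mu).$$
Therefore
\begin{align}
\Delta_m-\varepsilon_{2m+1}&=\left(\sqrt{m^2+1}-m-{1\over2m+1}\right)L+b_m+O(\mu^{1/2}/m), \label{each}\\
b_m&={\ln(2m+1)\over2m+1}-\left(\sqrt{m^2+1}-m\right)\psi(m+1/2)+\int_0^1K_m(\beta)\,d\beta . \nonumber
\end{align}

The large values of $m$ are controlled by Part A. Because $|\partial\varepsilon_k/\partial k|\le(E_1+1)/k^2$, Eq.~(\ref{sector}) shows that the left side of Eq.~(\ref{each}) is $O(L/m^2)$ for every $m$. Choosing $\mu=m^{-2}$ in Eq.~(\ref{each}) then gives $b_m=O(m^{-2}\ln m)$ for large $m$. We may thus sum Eq.~(\ref{each}) up to $m=\mu^{-1/2}$ and bound all the tails:
\begin{equation}
\Psi={\vartheta_0\over2}L+\sum_{m\ge1}b_m+O(\mu^{1/2}L). \label{psi}
\end{equation}

This expansion can be differentiated. Let $f(d)$ be its remainder. Equation (\ref{split}) gives $|\partial_d^j\Psi|\le|\partial_d^jE_1|/2$, so $d^j|f^{(j)}|$ stays bounded as $d\to0$ for each $j\ge1$. The Landau--Kolmogorov inequality on $[d,2d]$ states that
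$$d\sup|f'|\le C_j(\sup|f|)^{1-1/j}\left(\sup|f|+d^j\sup|f^{(j)}|\right)^{1/j}.$$
Since $f=O(x^{1/4}L)$ and $j$ is arbitrary, $d\,f'=O(x^\alpha)$ for all $\alpha<1/4$. This proves $\vartheta=\vartheta_0+O(x^\alpha)$. Higher derivatives are treated in the same way.

Finally, the Mellin transform of $\Phi_+$ with respect to $\mu$ is
$$\Gamma(z)\zeta(1+z)\left[{1\over2}(1-2^{1-z})\zeta(z-1)-(1-2^{-1-z})\zeta(1+z)+{1\over2}\right].$$
The simple pole at $z=2$ and the triple pole at $z=0$ give
$$\Phi_+={\zeta(3)\over4\mu^2}-{L^2\over4}-\left({\gamma+\ln2\over2}-{13\over24}\right)L+b_0+O(\mu),$$
and this may be differentiated term by term. Subtracting Eq.~(\ref{psi}) yields Eq.~(\ref{energy}), with
\begin{equation}
b=b_0-\sum_{m\ge1}b_m,\qquad
b_0=-{\zeta'(-1)\over2}-{\ln2\over12}-{\pi^2\over24}+{(\gamma-\ln2)^2\over4}+\gamma_1 . \label{b}
\end{equation}
Here $\gamma_1$ is the first Stieltjes constant. Equation (\ref{force}) follows because $1/\mu^2-1/2x$ is analytic at $x=0$.

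The exponents $\sqrt{m^2+1}$ are not new in themselves. The case $m=1$ is known from potential flow past a sphere touching a plane $[11]$. The combination $\sqrt{m^2+1}-m$ is also latent in the approximate sphere--plane formula of $[6]$, as one sees by expanding its polylogarithms for $m^2\ll l\ll1/x$. It is lost there when the sum over $m$ is replaced by an integral.

\medskip
{\bf D. Measurement Application: Phonon force on a membrane}

\noindent
For a sphere and a flat membrane, the PFA overestimates the force at every gap. To see this, let $q=e^{-z}$ and note that
$$\sum_{k=3,5,\ldots}k^2q^k<h(z)\equiv{1\over2}\sum_{k\ge1}k^2q^k={\cosh(z/2)\over8\sinh^3(z/2)},$$
since the difference is $q-q(1-q)/[2(1+q)^3]>0$. The logarithmic derivative of $z^3h(z)$ is $3/z-(2+\cosh z)/\sinh z$. It is negative, as a comparison of the Taylor series of $3\sinh z$ and $z(2+\cosh z)$ shows. Hence $h(j\mu)\le h(\mu)/j^3$ for $j\ge1$. With $a=R\sinh\mu$ and $d=2R\sinh^2(\mu/2)$, Eq.~(\ref{main}) gives
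\begin{equation}
F<{k_BT\over2a}\sum_{j\ge1}h(j\mu)\le{\zeta(3)k_BT\over2a}\,h(\mu)={\zeta(3)k_BTR\over8d^2}.
\end{equation}

A shift of the membrane resonance measures the force gradient. This is bracketed at every gap by the second derivative of Eq.~(\ref{split}), and near contact
\begin{equation}
-{\partial F\over\partial d}={\zeta(3)k_BTR\over4d^3}-{k_BT\over8d^2}\left[\ln{R\over d}+C_0+1+O(x^\alpha)\right].
\end{equation}
These formulas treat the membrane as an infinite plane, and the electromagnetic background must be subtracted separately. The window in Eq.~(\ref{main}) is narrow relative to the force only for $d\ll R$. For $d\gtrsim R$ the multipole series converges rapidly and is the better tool.

\medskip
{\bf E. Measurement Application: Electrolytes and perfect conductors}

\noindent
The universal thermal attraction between dielectric spheres in salt water has the same reflection amplitudes $n/(n+1)$ $[8]$. Equations (\ref{main})--(\ref{energy}) therefore apply to it unchanged, and they sum all round trips. It was observed in $[8]$ that this free energy is nearly a function of the conformal invariant $\mu$ alone. Equation (\ref{split}) proves that at fixed $\mu$ the ratio of radii can change $\Phi$ by at most $E_1/2$. Equation (\ref{energy}) shows that the change in fact tends to a finite limit at contact.

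For grounded perfect conductors at high temperature, the free energy is the sum of the Dirichlet and Neumann terms $[6]$. The Dirichlet term is $\Phi^D=\zeta(3)/4\mu^2+L/24+{\rm const}+O(\mu^2)$ $[3,6]$. For any two radii the force is then
\begin{equation}
F_{\rm cond}={\zeta(3)k_BTR\over4d^2}-{k_BT\over8d}\left[\ln{R\over d}+C_0-{1\over6}+O(x^\alpha)\right].
\end{equation}

We have not found a closed form for $\vartheta$ at a finite gap or evaluated the series for $b$ numerically. We do not expect the exponent $1/4$ in the remainders to be optimal.

\bigskip
\centerline{\bf References}

\noindent $[1]$ S.K. Lamoreaux, arXiv:0808.4000 (2008).

\noindent $[2]$ H. Li and M. Kardar, Phys. Rev. Lett. {\bf 67}, 3275 (1991). See also R. Zandi, J. Rudnick, and M. Kardar, Phys. Rev. Lett. {\bf 93}, 155302 (2004).

\noindent $[3]$ G. Bimonte and T. Emig, Phys. Rev. Lett. {\bf 109}, 160403 (2012). For the earlier conformal approach see T.W. Burkhardt and E. Eisenriegler, Phys. Rev. Lett. {\bf 74}, 3189 (1995).

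\noindent $[4]$ C.D. Fosco, F.C. Lombardo, and F.D. Mazzitelli, Phys. Rev. D {\bf 86}, 045021 (2012).

\noindent $[5]$ C.D. Fosco and F.D. Mazzitelli, {\it Neumann zero modes and the locality of the derivative expansion}, arXiv:2611.19953 (2026).

\noindent $[6]$ G. Bimonte, {\it Classical Casimir interaction of perfectly conducting sphere and plate}, arXiv:1701.06461 (2017).

\noindent $[7]$ G. Bimonte, arXiv:1804.07182 (2018).

\noindent $[8]$ T. Schoger, B. Spreng, G.-L. Ingold, P.A. Maia Neto, and S. Reynaud, Phys. Rev. Lett. {\bf 128}, 230602 (2022); T. Schoger et al., arXiv:2205.10812 (2022). For a recent review see L. In\'acio et al., arXiv:2601.09020 (2026).

\noindent $[9]$ T. Emig, N. Graham, R.L. Jaffe, and M. Kardar, {\it Casimir forces between compact objects: I. The scalar case}, arXiv:0710.3084 (2007).

\noindent $[10]$ S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, and H. Holden, {\it Solvable Models in Quantum Mechanics} (Springer, New York, 1988).

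\noindent $[11]$ G.E. Latta and G.B. Hess, Phys. Fluids {\bf 16}, 974 (1973). See also S.J. Cox and M.J. Cooker, J. Eng. Math. {\bf 38}, 355 (2000).

\end{document}
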